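\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rgp}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\mathbf{P}\!\left[#1\right]}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\cost}{cost}

\title{Building Hamilton cycles and perfect matchings\\ on an optimal budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\setlength{\parskip}{\medskipamount}
\setlength{\parindent}{0pt}
\noindent
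In the budgeted random graph process of Frieze, Krivelevich and Michaeli, the edges of $K_n$ are offered in a uniformly random order to a player, Builder, who has to purchase or discard each one on the spot. They showed that $Cn$ purchases, for a large constant $C$, suffice with high probability to own a Hamilton cycle at the moment the offered edges first contain one. Anastos showed that $C$ cannot be arbitrarily close to $1$.

We determine the optimal constant. It is $1.264\ldots$, and it exceeds $2-2/\e$ by an explicit series whose sum is less than $0.00023$. For a perfect matching the optimal constant is $5/4-1/(2\e)=1.066\ldots$, so Builder has to buy more than twice as many edges as she uses. Both results are cases of one theorem about packings of Hamilton cycles and a perfect matching.

We also determine the optimal budget at later times. Seeing $O(n)$ further edges does not lower it, whereas with $\omega(n)$ further edges Builder needs to buy only $o(n)$ edges that she does not use.
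\end{abstract}

\section{Introduction}

List the edges of the complete graph on $V=[n]$ in a uniformly random order $e_1,e_2,\dots$, and let $\rgp_{n,i}$ be the graph formed by the first $i$ of them. This is the \emph{random graph process} of Erd\H{o}s and R\'enyi. The \emph{hitting time} of an increasing property is the first $i$ for which $\rgp_{n,i}$ has the property, and $\tau_k$ denotes the hitting time of minimum degree $k$.

For many spanning structures, low degree is the last obstacle to disappear. With high probability,\footnote{That is, with probability tending to $1$ as $n\to\infty$.} a perfect matching appears exactly at $\tau_1$ (Bollob\'as and Thomason~\cite{BT}), and a Hamilton cycle appears exactly at $\tau_2$ (Bollob\'as~\cite{Bol}; Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}). More generally, say that a graph has property $\cH_k$ if it contains $\lfloor k/2\rfloor$ Hamilton cycles and, when $k$ is odd, a perfect matching, all pairwise edge-disjoint. Here and throughout, $n$ is even whenever $k$ is odd. Bollob\'as and Frieze~\cite{BF} proved that for fixed $k$ the hitting time of $\cH_k$ is, with high probability, $\tau_k$.

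About $\frac12 n\log n$ edges have appeared by time $\tau_k$, and only $kn/2$ of them are used. Frieze, Krivelevich and Michaeli~\cite{FKM} introduced a model that measures how many must be kept when the choice is made online. A player called Builder is shown $e_1,e_2,\dots$ in turn, and either purchases each edge at once or loses it for good. Her graph after $i$ steps is $B_i$. A \emph{$(t,b)$-strategy} is an online rule, possibly randomised, which runs for $t$ steps and makes at most $b$ purchases.

A main result of~\cite{FKM} is that, for some large constant $C$, there is a $(\tau_2,Cn)$-strategy that builds a Hamilton cycle with high probability. Anastos~\cite{Ana} showed that this is false for $C<1+10^{-9}$. To our knowledge these are the best bounds so far. More is known when Builder is given extra time. With $O(n\log n/\log\log n)$ additional steps she can build a Hamilton cycle, or a fixed number of edge-disjoint ones, while wasting only $o(n)$ purchases~\cite{Ana}. Results of the same kind hold for perfect matchings~\cite{Ana,FKM} and for $k$-connectivity (Lichev~\cite{Lic}). For other target graphs see~\cite{AEPS,EGNS,ILS}.

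Our starting point is the work of Katsamaktsis and Letzter~\cite{KL} on reaching minimum degree $k$ at time $\tau_k$. They disproved a conjecture from~\cite{FKM} by showing that the greedy strategy is not optimal. For $k=1$ they also showed that Builder cannot succeed with high probability on a budget much smaller than $e(O_1)$. Here $O_1$ is the \emph{nearest neighbour forest}, which consists of the first edge offered at each vertex.

In this paper we determine the optimal budget for Hamiltonicity at the hitting time, and more generally for every $\cH_k$. Call a graph \emph{$k$-slack} if its minimum degree is at least $k$ and no vertex has $k$ neighbours of degree exactly $k$. For a graph $F$ on at least $k+2$ vertices, let $\cost_k(F)$ be the least number of edges in a $k$-slack graph on $V(F)$ that contains $F$. We will see in Lemma~\ref{lem:limit} that there is a constant $h_k$ such that, with high probability,
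\[
\cost_k(O_1)=(h_k+o(1))n.
\]
Our first two theorems say that this is the optimal budget.

\begin{theorem}\label{thm:upper}
For every integer $k\ge1$ and every $\eps>0$ there is a $(\tau_k,(h_k+\eps)n)$-strategy under which Builder's graph has property $\cH_k$ with high probability.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every integer $k\ge1$ and all $\eps>0$ and $C\ge0$ there is $p>0$ such that the following holds for large $n$. Under every $(\tau_k+Cn,(h_k-\eps)n)$-strategy, with probability at least $p$ Builder's graph has no spanning $k$-regular subgraph, and so does not have property $\cH_k$.
\end{theorem}

The next theorem evaluates the constants for perfect matchings and Hamilton cycles.

\begin{theorem}\label{thm:values}
We have
\[
h_1=\frac54-\frac1{2\e}=1.066\ldots
\qquad\text{and}\qquad
h_2=2-\frac2\e+\zeta=1.264\ldots,
\]
where $\zeta$ is given by the series \eqref{eq:zeta} and satisfies $0<\zeta<0.00023$. Moreover, $h_k\ge \frac k2+\frac1{2k}$ for all $k$, and $h_k\le\frac k2+\frac1{2k}+\frac1{k!}$ for $k\ge7$.
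\end{theorem}

Thus a perfect matching at time $\tau_1$ is more expensive than a spanning tree, which takes $n-1$ purchases. Finally, the delay $Cn$ in Theorem~\ref{thm:lower} cannot be replaced by anything of larger order.

\begin{theorem}\label{thm:delay}
Let $k\ge1$ and $\eps>0$, and suppose that $d/n\to\infty$. There is a $(\tau_k+d,(k/2+\eps)n)$-strategy under which Builder's graph has property $\cH_k$ with high probability.
\end{theorem}

This reduces the delay in Anastos's theorem to the least possible order. Together, the theorems show that the optimal budget at time $\tau_k+d$ is $(h_k+o(1))n$ when $0\le d=O(n)$, and $(k/2+o(1))n$ when $d=\omega(n)$.

The definition of $h_k$ reflects two constraints. First, Builder does not know which vertex will be the last to reach degree $k$, so she must buy almost all of $O_1$. For $k=1$ this is the argument of~\cite{KL}. Second, the last edge joins that vertex to a random vertex $w$, and it cannot be used if $w$ already has $k$ neighbours of degree $k$. For $k=2$ this is the obstruction found in~\cite{Ana}. Most of the paper is spent showing that there is no third constraint. Builder extends $O_1$ to an approximate lift of a fixed, nearly optimal $k$-slack graph. The lift is locally a tree, and this lets her accommodate a new edge at any vertex by a bounded recolouring. As in~\cite{Ana}, a small expander then joins the resulting paths into Hamilton cycles.

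\medskip
\noindent\textbf{Notation.}
The integer $k$ is fixed and $n$ is large. Logarithms are natural, and we omit immaterial roundings. We write $N_G(X)$ for the set of vertices with a neighbour in $X$; this set may intersect $X$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. A random variable is $o(n)$ with high probability if its ratio to $n$ tends to $0$ in probability.

\section{Preliminaries}

We mostly work in continuous time. Each pair of vertices \emph{arrives} at an independent exponential time of rate $1/n$. We write $G(t)$ for the graph of pairs that have arrived by time $t$, and $B(t)$ for Builder's graph at that time. The order of the arrivals is uniform and independent of the sorted list of arrival times. Builder can therefore generate this list herself, and a strategy in continuous time is a strategy in the original sense. Let $\sigma_k$ be the arrival time of $e_{\tau_k}$. We use the inequalities of Markov, Chebyshev and Chernoff freely; see~\cite{JLR}.

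\begin{theorem}[Erd\H{o}s and R\'enyi~\cite{ER}]\label{thm:ER}
If $\omega\to\infty$, then with high probability
\[
|\sigma_k-\log n-(k-1)\log\log n|<\omega.
\]
\end{theorem}

\begin{lemma}\label{lem:last}
With high probability exactly one vertex of $\rgp_{n,\tau_k-1}$ has degree less than $k$.
\end{lemma}
\begin{proof}
The expected number of vertices of degree less than $k$ at time $\frac34\log n$ is $n^{1/4+o(1)}$, so with high probability there are at most $n^{1/3}$. The probability that an edge between two of them arrives during $(\frac34\log n,2\log n)$ is then $o(1)$. By Theorem~\ref{thm:ER}, this interval contains $\sigma_k$ with high probability.
\end{proof}

We need P\'osa's rotation argument~\cite{Pos} with prescribed edges. Let $H$ be a graph, and let $M$ be a set of disjoint pairs of its vertices, regarded as extra edges that may be parallel to edges of $H$. An \emph{$M$-path} is a path in $H+M$ that contains every edge of $M$ that it meets. A \emph{booster} is a pair whose addition to $H$ decreases the number of components of $H$, increases the maximum length of an $M$-path, or creates a Hamilton cycle containing $M$. The following is a variant of a lemma of Alon and Krivelevich~\cite[Lemma 3.5]{AK}, and we include the short proof.

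\begin{lemma}\label{lem:posa}
Let $s\ge2$, and suppose that $|N_H(X)\setminus V(M)|\ge3|X|$ whenever $|X|\le s$. If $H+M$ has no Hamilton cycle containing $M$, then there are at least $s^2/2$ boosters.
\end{lemma}
\begin{proof}
Every component of $H$ has more than $s$ vertices, so we may assume that $H$ is connected. Let $P$ be a longest $M$-path and fix one of its ends. Suppose the other end $x$ has a neighbour $y\notin V(M)$. By maximality $y$ lies on the path. Let $y^+$ be its successor in the direction of $x$. Replacing $yy^+$ by $xy$ gives a longest $M$-path ending at $y^+$. Let $X$ be the set of free ends obtained by sequences of such rotations, including the empty sequence.

We claim that every $y\in N_H(X)\setminus V(M)$ lies in $X$ or is adjacent on $P$ to a vertex of $X$. Suppose not. Each edge removed by a rotation has an end in $X$, so $y$ has the same neighbours on every rotated path as on $P$. A rotation at $y$ then puts one of these neighbours in $X$, a contradiction. As $X$ contains an end of $P$, it follows that $|N_H(X)\setminus V(M)|<3|X|$, and so $|X|>s$.

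Repeating the argument with each vertex of $X$ as the fixed end gives at least $s^2/2$ pairs that close a longest $M$-path into a cycle. If such a cycle is not spanning, take an edge $xy$ of $H$ with $x$ on the cycle and $y$ off it. Delete a cycle edge at $x$ that is not in $M$, and append $y$, followed by its partner in $M$ if it has one. This gives a longer $M$-path.
\end{proof}

We turn to the function $\cost_k$. Adding an edge to a $k$-slack graph leaves it $k$-slack, because both ends then have degree greater than $k$. Hence adding an edge to $F$ increases $\cost_k(F)$ by $0$ or $1$. Also, $\cost_k$ is subadditive under disjoint unions.

\begin{lemma}\label{lem:repair}
Let $G$ be a graph on at least $k+2$ vertices and let $X\subseteq V(G)$. Suppose that all vertices outside $X$ have degree at least $k$, and that no vertex has $k$ neighbours outside $X$ of degree exactly $k$. Then $\cost_k(G)\le e(G)+(k+1)|X|$.
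\end{lemma}
\begin{proof}
Add edges until every vertex of $X$ has degree at least $k+1$. A vertex of degree $k$ in the resulting graph lies outside $X$ and has gained no edge, so this graph is $k$-slack.
\end{proof}

Next we describe $O_1$, a model studied by Cooper and Frieze~\cite{CF}. It is a forest, since the latest edge of a cycle is not the first at either of its ends. Each component contains exactly one \emph{root edge}, meaning an edge that is the first at both ends. Call $w$ a \emph{child} of $v$ if $vw$ is the first edge at $w$ but not at $v$. The degree of a vertex is then one more than its number of children. Give a vertex the \emph{label} $\e^{-t}$ if its first edge arrives at time $t$.

For $x\in(0,1)$, let $\cT_x$ be the random rooted tree in which the root has label $x$ and, independently for each vertex of label $y$, the labels of its children form a Poisson process of rate $1$ on $(0,y)$. Let $\cT_x^{(2)}$ consist of two independent copies of $\cT_x$ with their roots joined by an edge. For an unlabelled finite tree $T$ put
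\begin{equation}\label{eq:rho}
\rho_T=\frac12\int_0^1x\,\prob{\cT^{(2)}_x\cong T}dx .
\end{equation}

\begin{lemma}\label{lem:local}
The empirical distribution of $O_1$ as seen from a vertex converges in probability to the following law. The label $x$ of the vertex is uniform on $(0,1)$, and the vertex and its descendants form a copy of $\cT_x$. Given $x$, and independently of the descendants, the first edge at the vertex is a root edge with probability $x$, in which case its other end carries an independent copy of $\cT_x$.

In particular, for each $T$, with high probability $O_1$ has $(\rho_T+o(1))n$ components isomorphic to $T$. Furthermore, $\sum_T\rho_T|V(T)|=1$ and $\sum_T\rho_T=1/4$, so with high probability $e(O_1)=(3/4+o(1))n$ and all components have order $o(n)$.
\end{lemma}
\begin{proof}
Up to a fixed time $C$ and to any fixed depth, the process seen from a given vertex converges to the Poisson weighted infinite tree~\cite{AS}, in which each vertex gains edges to new vertices at rate $1$. Two given vertices see asymptotically independent copies, so Chebyshev's inequality gives concentration of the empirical distribution. With high probability $G(C)$ has $(\e^{-C}+o(1))n$ isolated vertices, so at most this many edges of $O_1$ arrive after time $C$. We may therefore let $C\to\infty$ and compute in the infinite tree.

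There the first edge $vu$ at $v$ arrives at an exponential time $s$ of mean $1$, so $x=\e^{-s}$ is uniform. This edge is also the first at $u$ with probability $\e^{-s}$. A later edge $vw$, arriving at time $t$, is the first at $w$ with probability $\e^{-t}$. In that case $w$ has label $\e^{-t}$ and goes on gaining edges at rate $1$. Under the substitution $y=\e^{-t}$, the labels of the children form a Poisson process of rate $1$ on $(0,x)$. This gives the stated law, and counting ends of root edges gives the component counts.

Finally, $\mu(x)=\E|V(\cT_x)|$ satisfies $\mu(x)=1+\int_0^x\mu$, so $\mu(x)=\e^x$. The two sums are therefore $\int_0^1x\e^x\,dx=1$ and $\frac12\int_0^1x\,dx=\frac14$.
\end{proof}

Let $F_m$ be the forest on $m$ vertices that consists of $\lfloor\rho_Tm\rfloor$ copies of each tree $T$, together with isolated vertices.

\begin{lemma}\label{lem:limit}
The limit $h_k=\lim_{m\to\infty}\cost_k(F_m)/m$ exists, and with high probability $\cost_k(O_1)=(h_k+o(1))n$. Also, $e(F_m)/m\to3/4$.
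\end{lemma}
\begin{proof}
Let $\iota_m$ be the proportion of isolated vertices in $F_m$. By Lemma~\ref{lem:local}, $\iota_m\to0$ and $e(F_m)/m\to3/4$. The forest $F_n$ contains $\lfloor n/m\rfloor$ vertex-disjoint copies of $F_m$ that cover all but at most $\iota_mn+m$ of its edges. Using Lemma~\ref{lem:repair} for the leftover vertices, we get
\[
\cost_k(F_n)\le \frac nm\cost_k(F_m)+\iota_mn+O(m).
\]
Hence the upper limit of $\cost_k(F_m)/m$ is at most its lower limit. By Lemma~\ref{lem:local} again, with high probability $O_1$ can be turned into a copy of $F_n$ by changing $o(n)$ edges.
\end{proof}

\section{Proof of Theorems~\ref{thm:upper} and~\ref{thm:delay}}

Given $k$ and $\eps$, set
\[
D=4k+8,\qquad \gamma=\big(\e^{D+1}2^{D+3}D^2\big)^{-1},
\]
and fix constants $0<\alpha\ll\eta\ll\eps,\gamma$.

Builder's strategy has two parts. The opening lasts a constant time and accounts for almost all of her spending. In it she builds $k$ almost perfect matchings, and an expander on a small set $A$. In the ending she links the vertices missed by the matchings to $A$. A few of them cannot be linked in time, and she has to fit these into the matchings using whichever edges they receive.

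We record the matchings as colours. A \emph{colouring} of a graph assigns colours from $[k]$ to some of its edges, with no colour repeated at a vertex. A vertex \emph{sees} the colours of its edges and \emph{misses} the others. A path or cycle is \emph{two-coloured} if all its edges are coloured and at most two colours occur. A colouring is \emph{$L$-tame} if it has no two-coloured cycle and no two-coloured path with more than $L$ edges.

Let $t_0$ and $L\ge2$ be constants. A \emph{position} at time $t_0$ is a triple $(\chi,A,Q)$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $A,Q\subseteq V$ are disjoint, $\alpha n/2\le|A|\le2\alpha n$ and $|Q|\le\eta\alpha n$.
\item $\chi$ is an $(L-1)$-tame colouring of $B(t_0)$. Vertices of $A$ see no colour, and vertices outside $A\cup Q$ see every colour.
\item $|N_{B(t_0)}(X)\cap A|\ge D|X|$ for every $X\subseteq A$ with $|X|\le\gamma|A|$.
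\end{enumerate}
Given a position, a vertex $w$, a colour $i$ and a graph $B\supseteq B(t_0)$, a \emph{$(w,i)$-switch} in $B$ is an $L$-tame colouring $\chi'$ of $B$ with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $w$ misses $i$. With this exception, vertices outside $A\cup Q$ see every colour.
\item The vertex $w$ and the edges on which $\chi'$ differs from $\chi$ form a connected graph, called the \emph{support}. It has at most $L$ edges and at most one vertex in $A$.
\item Every edge of the support at $w$ is coloured by $\chi$.
\end{enumerate}
We say that $w$ is \emph{flexible} in $B$ if there is a $(w,i)$-switch in $B$ for every $i$. A position is \emph{flexible} if every vertex is flexible in $B(t_0)$.

The next two lemmas describe the opening and the ending.

\begin{lemma}\label{lem:opening}
Builder can achieve either of the following with high probability, for suitable constants $t_0$ and $L$.
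\begin{enumerate}[label=\textup{(\alph*)}]
\item At time $t_0$ she has a position and has purchased at most $(k/2+\eps/2)n$ edges.
\item At time $t_0$ she has a flexible position and has purchased at most $(h_k+\eps/2)n$ edges, among them every edge of $O_1$ that has arrived.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:ending}
Suppose that with high probability Builder has a position at a constant time $t_0$. She can continue so that, with high probability, she purchases at most $\eps n/2$ further edges and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any given $\omega\to\infty$, her graph has property $\cH_k$ at time $\log n+(k-1)\log\log n+\omega$.
\item If the position is flexible and $O_1\cap G(t_0)\subseteq B(t_0)$, then her graph has property $\cH_k$ at time $\sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:delay}]
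In both cases Builder stops purchasing if her budget runs out, which with high probability does not happen. Theorem~\ref{thm:upper} follows from part (b) of the two lemmas.

For Theorem~\ref{thm:delay}, use part (a) with $\omega=\min\{d/(2n),\log\log n\}$, and let $t$ be the time given by Lemma~\ref{lem:ending}(a). With high probability $\sigma_k\ge t-2\omega$, and at most $2\omega n\le d$ edges arrive during $[t-2\omega,t]$. So Builder is done within $\tau_k+d$ steps.
\end{proof}

We now prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:opening}]
A \emph{template} consists of a loopless multigraph $\Theta$, a spanning forest $F$ of $\Theta$, and a colouring of $\Theta$ in which every vertex sees every colour. We write $m=|V(\Theta)|$. For (a) we take two vertices joined by $k$ parallel edges, with $F$ edgeless. For (b) we use the following template.

\begin{claim}\label{clm:template}
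There is a template with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $e(\Theta)-e(F)\le(h_k-3/4+\alpha)m$.
\item With high probability $O_1$ contains $(1-\alpha/2)n/m$ vertex-disjoint copies of $F$.
\item Every vertex is joined by a coloured edge to a vertex that has an uncoloured edge.
\end{enumerate}
\end{claim}
\begin{proof}
By Lemma~\ref{lem:limit}, for some $m_0$ there is a $k$-slack graph $H$ on $V(F_{m_0})$ that contains $F_{m_0}$ and satisfies $e(H)-e(F_{m_0})\le(h_k-3/4+\alpha)m_0$. Call an edge of $H$ \emph{forced} if it has an end of degree $k$. A vertex of degree greater than $k$ has at most $k-1$ forced edges.

Cut each edge of $H$ into two half-edges. We colour some half-edges so that each colour occurs exactly once at each vertex, both halves of each forced edge are coloured, and the two halves of each edge of $F_{m_0}$ are treated identically. To do this, root each component of $F_{m_0}$ and work away from the root. When we reach a vertex, only the half-edge towards its parent has been decided. If the vertex has degree $k$, then that half-edge is coloured, and we colour all the others. If its degree is larger, then at most $k$ of its half-edges are forced or already coloured, and at most one has been declared uncoloured, which is not a forced one. So we can complete the choice.

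Take $2k$ copies of this structure, indexed by $(a,b)\in\mathbb Z_k\times\{0,1\}$, and add $a$ to all colours in copy $(a,b)$, modulo $k$. Within each copy, rejoin the edges of $F_{m_0}$. These form $F$. For a forced edge $xy\notin F_{m_0}$, each colour occurs twice among the copies of its half at $x$, and twice among the copies of its half at $y$. Join the former to the latter so that colours agree. For every remaining half-edge and every $a$, join its copies $(a,0)$ and $(a,1)$ to each other.

The result is a template with $m=2km_0$ and $e(\Theta)=2k\,e(H)$, so (T1) holds. Property (T2) follows from Lemma~\ref{lem:local}, as the isolated vertices of $F$ may be placed anywhere. As in $H$, each vertex has at most $k-1$ edges leading to vertices of degree $k$. One of its $k$ coloured edges therefore leads to a vertex of larger degree, which gives (T3).
\end{proof}

Choose further constants $1/C\ll\delta\ll1/\ell\ll\alpha,1/e(\Theta)$, with $\ell$ an integer, and put $L=3\ell^2$. Builder follows Algorithm~\ref{alg:opening}, and $t_0$ is the time at which it ends. In case (b) she also purchases every edge of $O_1$ that arrives by time $t_0$.

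\begin{algorithm}[ht]
\caption{Builder's opening}\label{alg:opening}
\begin{algorithmic}[1]
\State At time $C$, select $\lfloor(1-\alpha)n/m\rfloor$ vertex-disjoint copies of $F$ in $B(C)$.
\State $V_x\gets$ the set of copies of $x$, for each $x\in V(\Theta)$
\State $A_0\gets V\setminus\bigcup_xV_x$
\For{each edge $xy$ of $\Theta$ outside $F$, in turn}
\State For a period of length $C$, greedily purchase a matching between $V_x$ and $V_y$.
\EndFor
\State For a period of length $8/(\alpha\eta^2)$, purchase every edge inside $A_0$.
\end{algorithmic}
\end{algorithm}

In case (b), line 1 is possible with high probability by (T2), because at most $2\e^{-C}n$ edges of $O_1$ arrive after time $C$. We have $\alpha n\le|A_0|\le\alpha n+m$, so with high probability the last line costs at most $5\alpha\eta^{-2}n$. The loop costs at most $(e(\Theta)-e(F))n/m$. Together with (T1) and $e(O_1)=(3/4+o(1))n$, this gives the required bounds on the number of purchases.

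\medskip\noindent\emph{The set $A$.}
Let $z=\lfloor\eta\alpha n/2\rfloor$. The probability that some two disjoint $z$-subsets of $A_0$ are not joined by a purchased edge is at most $4^{|A_0|}\e^{-(2-o(1))\alpha n}=o(1)$. Assume that this does not happen, and take neighbourhoods in $B(t_0)[A_0]$. Let $X_0\subseteq A_0$ be a largest set, possibly empty, with $|X_0|<z$ and $|X_0\cup N(X_0)|\le(D+1)|X_0|$. Put $A=A_0\setminus X_0$.

Suppose that $X\subseteq A$ violates (P3), and let $X'=X_0\cup X$. Then $|X'\cup N(X')|\le(D+1)|X'|$, so $|X'|\ge z$ by maximality. But now
\[
|A_0|-z<|X'\cup N(X')|\le(D+1)(z+\gamma|A_0|)<|A_0|/2,
\]
a contradiction. Hence (P3) holds.

\medskip\noindent\emph{The colouring $\chi$.}
Let $J$ be the graph on $V\setminus A_0$ formed by the selected copies of $F$ and the greedy matchings. It inherits a colouring $\chi_0$ from $\Theta$. Call a vertex of $V_x$ \emph{full} if its degree in $J$ is $\deg_\Theta(x)$. By a union bound, with high probability any two disjoint sets of $\delta n$ vertices receive an edge between them in each period of the loop. Then at most $2e(\Theta)\delta n$ vertices of $J$ are not full.

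Call a vertex of $J$ \emph{typical} if the vertices within distance $4\ell$ of it in $J$ are all full and induce a tree in $J$. With high probability $G(t_0)$ has $o(n)$ cycles of length at most $8\ell+1$, as their expected number is bounded. Since $\Delta(J)\le\Delta(\Theta)$, it follows that at most $n/\ell$ vertices of $J$ are not typical.

For each pair of colours, uncolour one edge of every cycle in these colours, and then every $(\ell+1)$th edge along every maximal path in these colours. This affects at most $3n/\ell$ edges per pair and leaves an $\ell$-tame colouring $\chi$. Let $P_0$ be the set of vertices of $J$ that miss a colour under $\chi$. Then $|P_0|\le(3k^2+1)n/\ell$. In case (a) we take $Q=X_0\cup P_0$, and we are done.

\medskip\noindent\emph{Flexibility.}
In case (b), use (T3) to choose, for each typical vertex $w$, a walk
\[
w=x_0,\ y_1,\ x_1,\ y_2,\ \dots,\ x_{\ell-1},\ y_\ell
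\]
in $J$ in which the edges $x_{j-1}y_j$ are coloured by $\chi_0$ and the edges $y_jx_j$ are not. The walk lies in a tree and never backtracks, so it is a path. There is a set $P_1$ of at most $2n/\sqrt\ell$ vertices of $J$ that meets $\{y_1,\dots,y_\ell\}$ for every typical $w$. Indeed, choose each vertex with probability $\ell^{-1/2}$ and add one vertex for each set that is missed; the expected size is at most $n\ell^{-1/2}+n\e^{-\sqrt\ell}$.

Let $P_2$ be the set of vertices joined by a $\chi$-coloured edge to a vertex that is not typical, so $|P_2|\le kn/\ell$. Put $Q=X_0\cup P_0\cup P_1\cup P_2$. Then $(\chi,A,Q)$ is a position.

It remains to find a $(w,i)$-switch for all $w$ and $i$. If $w$ misses $i$, then $\chi$ itself is one; this covers $w\in A_0$. If $w$ sees $i$ and is not typical, uncolour its edge of colour $i$, whose other end lies in $P_2$.

Now let $w$ be typical. Let $q$ be least with $y_q\in Q$, and put $c_0=i$ and $c_j=\chi_0(x_{j-1}y_j)$ for $j\in[q]$. For $j<q$ the edge $x_{j-1}y_j$ is still coloured by $\chi$, as otherwise $y_j\in P_0$. Obtain $\chi'$ from $\chi$ in three steps.
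\begin{enumerate}
\item Uncolour $x_{j-1}y_j$ for all $j\in[q]$. Now $x_j$ misses $c_{j+1}$ for $0\le j<q$.
\item For each $0\le j<q$ with $c_j\ne c_{j+1}$, exchange these two colours on the maximal path in these colours that starts at $x_j$. Now $x_j$ misses $c_j$.
\item Give $y_jx_j$ the colour $c_j$ for all $1\le j<q$.
\end{enumerate}
The paths in step 2 are Kempe chains. Each has at most $\ell$ edges and uses no edge of the path $x_0y_1\dots y_q$. Since they lie in a tree, they are pairwise vertex-disjoint, and each meets $x_0y_1\dots y_q$ only in its starting vertex. Hence $\chi'$ is a colouring.

Apart from $w$ losing $i$, a colour can be lost only at $y_q$ or at the far end of a chain. Such an end already missed a colour under $\chi$, so all these vertices lie in $Q$. This proves (S1). The support is a subtree of $J$ with at most $2\ell+\ell^2\le L$ edges, and its edges at $w$ are coloured by $\chi$. So (S2) and (S3) hold.

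Finally, the support lies within distance $3\ell$ of $w$, and $\chi$ is $\ell$-tame. A two-coloured path or cycle of $\chi'$ that uses an edge of the support therefore stays within distance $4\ell$ of $w$, where $J$ is a tree. It is thus a path with at most $8\ell\le L$ edges, and $\chi'$ is $L$-tame.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ending}]
Put $t_1=\frac12\log n$, $G^*=G(2\log n)$, $r=5L$ and $c=\alpha/20$. Call an edge \emph{old} if it arrives by time $t_0$, and \emph{new} otherwise. Builder follows Algorithm~\ref{alg:ending}. Notice that she purchases every new edge of $G^*$ at the set $R$ defined there.

\begin{algorithm}[ht]
\caption{Builder's ending}\label{alg:ending}
\begin{algorithmic}[1]
\For{each edge $f$ arriving during $(t_0,t_1]$}
\State Purchase $f$ if it has an end in $Q$ that so far has fewer than $D+2$ new edges to $A$.
\EndFor
\State $R\gets$ the vertices of $Q$ with fewer than $D+2$ new edges to $A$ at time $t_1$
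\State $U\gets(A\cup Q)\setminus R$
\For{each edge $f$ arriving at a time $t\in(t_1,2\log n]$}
\State Purchase $f$ if it has an end within distance $2$ of $R$ in $G(t)$.\label{line:near}
\State Purchase $f$ if it is among the first $40k\gamma^{-2}|A|$ edges inside $U$ to arrive after $t_1$.\label{line:sprinkle}
\EndFor
\end{algorithmic}
\end{algorithm}

The expected number of vertices on cycles of length at most $r+2$ in $G^*$ is $n^{o(1)}$. So with high probability its conditional expectation given the history up to time $t_0$ is at most $\sqrt n$. We condition on a history for which this holds, $\Delta(G(t_0))\le\log n$, and Builder has a position $(\chi,A,Q)$. The remaining pairs arrive independently at rate $1/n$.

With probability $1-o(n^{-2})$ we have $\Delta(G^*)\le(\log n)^2$. The number of new edges from a given vertex of $Q$ to $A$ at time $t_1$ is binomial with mean at least $(\alpha/4-o(1))\log n$. Therefore
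\begin{equation}\label{eq:R}
\E|R|\le n^{1-4c},\qquad\text{and with high probability }|R|\le n^{1-3c}.
\end{equation}

We first count the purchases. For $v\in Q$, let $s_v$ be the length of time for which Builder buys edges on behalf of $v$ in the first loop. These variables are independent, are at most $\log n$, and have mean at most $3(D+2)/\alpha$. So with high probability $\sum_vs_v\le3(D+2)\eta n+o(n)$. Given the $s_v$, the number of purchases in this loop that avoid $A$ is a sum of independent indicators with mean at most $\sum_vs_v$. At most $(D+2)|Q|$ purchases in this loop meet $A$. Line~\ref{line:near} costs $o(n)$ by \eqref{eq:R} and the degree bound. With high probability the total is at most
\[
4(D+2)\eta n+80k\gamma^{-2}\alpha n+o(n)\le\eps n/2.
\]

Let $\Gamma$ be the graph on $U$ that consists of $B(t_0)[A]$ and the first $D+2$ new edges from each vertex of $Q\setminus R$ to $A$. Call a colouring $\psi$ of $K_n$ \emph{admissible} if it has the following properties.
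\begin{enumerate}[label=(A\arabic*)]
\item There is no two-coloured cycle, and vertices outside $U$ see every colour.
\item $\psi$ differs from $\chi$ on at most $n^{1-c}$ pairs.
\item Every vertex of $U$ has at most one $\Gamma$-neighbour in $A$ that sees a colour.
\end{enumerate}

\begin{claim}\label{clm:absorb}
With high probability, for every admissible $\psi$, the union of $B(\frac34\log n)$ and the edges coloured by $\psi$ has property $\cH_k$.
\end{claim}

For $v\in R$, call an edge $vw$ of $G^*$ \emph{clean} if $w$ is at distance more than $r$ from $R$ in $G^*-vw$. The next claim is deterministic.

\begin{claim}\label{clm:glue}
Let $B(t_0)\subseteq B\subseteq G^*$ and suppose that $|R|\le n^{1-3c}$. If every $v\in R$ has $k$ clean edges $vw\in B$ with $w$ flexible in $B$, then there is an admissible colouring that colours only edges of $B$.
\end{claim}

Let $t_2=\log n+O(\log\log n)$ be a deterministic time. For $y\notin A$, let $\theta(y)$ be the last time in $(t_1,t_2]$ at which an edge from $y$ to $A$ arrives, or $0$ if there is no such time. For $v\in Q$, call a new edge $vw$ \emph{timely} for $v$ if it arrives by time $t_2$, and before $\theta(y)$ for every $\chi$-coloured edge $wy$.

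\begin{claim}\label{clm:clean}
For fixed $j\ge1$, the probability that some vertex of $Q$ has fewer than $j$ timely edges is $O\big(n\e^{-t_2}(\log n)^{j-1}\big)+o(1)$. Moreover, with high probability every $v\in R$ either has $k$ edges that are both clean and timely, or has only clean edges in $G^*$.
\end{claim}

Let us deduce the lemma from these claims. For (a), we may assume that $\omega\le\log\log n$, and we take $t_2=\log n+(k-1)\log\log n+\omega$. By Claim~\ref{clm:clean} with $j=k$, with high probability every $v\in R$ has $k$ clean timely edges. Let $vw$ be one of them, and let $wy$ have colour $i$. An edge $ya$ with $a\in A$ arrives at time $\theta(y)$, when $y$ is within distance $2$ of $R$, so it is purchased. Uncolouring $wy$ and giving $ya$ the colour $i$ is a $(w,i)$-switch; this is the rerouting used in~\cite{Ana}. Thus $w$ is flexible in $B(t_2)$, and Claims~\ref{clm:glue} and~\ref{clm:absorb} give (a).

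For (b), take $t_2=\log n+(k-\frac32)\log\log n$. With high probability $t_2<\sigma_k<2\log n$, and every $v\in R$ has at least $k-1$ timely edges. If $v$ has an old edge, then Builder owns its first one, so $v$ has degree at least $k$ in $B(\sigma_k)$. If $v$ has no old edge, the same is true by the definition of $\sigma_k$. By the second part of Claim~\ref{clm:clean}, every $v\in R$ therefore has $k$ clean edges in $B(\sigma_k)$. All vertices are flexible, so Claims~\ref{clm:glue} and~\ref{clm:absorb} give (b).

\begin{proof}[Proof of Claim~\ref{clm:absorb}]
Write $a=|A|$. The first $D+2$ new neighbours in $A$ of a vertex of $Q$, whenever they arrive, form a uniformly random subset of its non-neighbours in $A$ at time $t_0$. These subsets are independent. The probability that for some $x\le\gamma a$ there are $x$ of them with a union of size less than $Dx$ is at most
\[
\sum_{x=1}^{\gamma a}\binom ax\binom a{Dx}\Big(\frac{2Dx}a\Big)^{(D+2)x}
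\le\sum_{x=1}^{\gamma a}\Big(\frac{x}{2\gamma a}\Big)^x=o(1).
\]
Applying this or (P3) to the larger of $X\setminus A$ and $X\cap A$, we see that with high probability
\begin{equation}\label{eq:expand}
|N_\Gamma(X)\cap A|\ge(2k+4)|X|\qquad\text{for all $X\subseteq U$ with $|X|\le\gamma a$.}
\end{equation}
Condition on a history up to time $t_1$ for which \eqref{eq:expand} holds and $e(G(t_1))\le n\log n$. This determines the admissible colourings, and by (A2) there are $\e^{o(n)}$ of them. With high probability the edges of line~\ref{line:sprinkle} all arrive by time $t_1+O(1)$. It thus suffices to show that, for a fixed admissible $\psi$, these edges complete the construction with probability $1-\e^{-\Omega(n)}$.

We build the Hamilton cycles one at a time, the $j$th from colours $2j-1$ and $2j$. These two colours form a spanning linear forest. Let $U'\subseteq U$ be the set of its vertices of degree at most $1$, and let $M$ pair up the two ends of each of its nontrivial paths. Let $E$ consist of the edges coloured by $\psi$ and the edges of the cycles already built, so $E$ has maximum degree at most $2k$. Put $H=(\Gamma-E)[U']$. Vertices of $A$ that see no colour lie in $U'\setminus V(M)$. By \eqref{eq:expand} and (A3), $H$ therefore satisfies the hypothesis of Lemma~\ref{lem:posa} with $s=\gamma a$, as do its supergraphs on $U'$.

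Reveal the edges of line~\ref{line:sprinkle} in order, and add to $H$ each one that is a booster and is not in $E$. After at most $2|U'|\le4a$ additions, $H+M$ has a Hamilton cycle containing $M$. Replacing the pairs in $M$ by their paths gives the $j$th Hamilton cycle on $V$, and we move on to the next one. If $k$ is odd, we finish by doing the same with $M=\emptyset$ and with $U'$ the set of vertices that miss colour $k$. This set has even size, so a Hamilton cycle on it extends colour $k$ to a perfect matching. The structures obtained are edge-disjoint.

Altogether we need at most $4ka$ additions. Each revealed edge is uniform among the unseen pairs in $U$, and $|U|\le2a$. Only $o(n^2)$ pairs have been seen or lie in $E$. So until we finish, each edge is added with conditional probability at least $\gamma^2/5$. There are $40k\gamma^{-2}a$ edges, and Chernoff's bound completes the proof.
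\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:glue}]
If $v\in R$ misses $j$ colours, then at least $j$ of its $k$ given edges are uncoloured. For each colour $i$ missed by $v$, choose a different one of these edges $vw$, and choose a $(w,i)$-switch. By (S3), the support does not contain the edge $vw$. By (S2) and cleanliness, it therefore lies in $G^*-R$.

If $vw$ and $v'w'$ are distinct chosen edges, then $w$ and $w'$ are at distance at least $r=5L$ in $G^*-R$. Indeed, a shorter path followed by $w'v'$ would show that $vw$ is not clean. So distinct supports are at distance at least $3L$ in $G^*-R$. We may thus perform all the switches simultaneously and give each chosen edge its colour. Call the resulting colouring $\psi$.

Vertices outside $U$ now see every colour, and at most $k(L+1)|R|\le n^{1-c}$ pairs have changed. The vertices of $A$ that see a colour lie in distinct supports, and $\Gamma\subseteq G^*-R$, so (A3) holds.

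Suppose that $\psi$ has a two-coloured cycle $Z$. Since $\chi$ has none, $Z$ meets the support of the switch $\chi'$ belonging to some chosen edge $vw$. Let $W$ be the set of vertices within distance $2L+1$ of $w$ in $G^*-vw$. This set avoids $R$ and the other supports, so $\psi$ agrees with $\chi'$ inside $W$. Hence $Z$ is not contained in $W$. Following $Z$ from a vertex of the support, in a suitable direction, we first leave $W$ by an edge other than $vw$. This happens at distance $2L+1$ from $w$. So $\chi'$ has a two-coloured path with at least $L+1$ edges, a contradiction.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:clean}]
The variables $t_2-\theta(y)$, for $y\notin A$, are independent and at most $t_2$. They satisfy $\prob{t_2-\theta(y)>s}\le\e^{-\alpha s/3}$ for $s\le t_2-t_1$. So with high probability
\[
\sum_{y\notin A}(t_2-\theta(y))\le4n/\alpha,\qquad|R|\le n^{1-3c},\qquad\Delta(G^*)\le(\log n)^2.
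\]
Call this event $\cG$. Fix $v\in Q$ and reveal the arrival times of all pairs not containing $v$. As $v\notin A$, this determines $R\setminus\{v\}$, $G^*-v$, and $\theta(y)$ for all $y\ne v$. We may assume that the three bounds hold with $v$ omitted, since otherwise $\cG$ fails.

The pairs $vw\notin G(t_0)$ are timely independently, with probabilities $1-\e^{-\lambda_w}$, where
\[
t_2\ge n\lambda_w\ge t_2-t_0-\sum_{y:\ wy\text{ coloured}}(t_2-\theta(y)).
\]
Each $y$ occurs here for at most $k$ vertices $w$, so $\sum_w\lambda_w=t_2-O(1)$. It follows that
\begin{equation}\label{eq:timely}
\prob{v\text{ has fewer than $j$ timely edges}}=O\big(\e^{-t_2}(\log n)^{j-1}\big),
\end{equation}
which proves the first assertion. The right-hand side is at most $n^{-1+o(1)}$, and the bound remains valid if we disregard any two specified pairs at $v$.

Call two vertices \emph{close} if they are within distance $r$ in $G^*-v$. If $v\in R$ and $vw$ is not clean, then $w$ is close to a vertex of $R\setminus\{v\}$ or to another neighbour of $v$ in $G^*$. Let $Y$ be the set of vertices that are close to a vertex of $R\setminus\{v\}$ or to an old neighbour of $v$. Then $|Y|\le n^{1-2c}$. Call $v$ \emph{crowded} if one of its old neighbours is close to a vertex of $R\setminus\{v\}$ or to another old neighbour. The revealed times determine $Y$ and whether $v$ is crowded.

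Put $K=2\lceil2/c\rceil$. If $v\in R$ violates the second assertion, then one of the following happens in $G^*$.
\begin{enumerate}[label=(\roman*)]
\item At least $K$ new neighbours of $v$ lie in $Y$ or are close to another new neighbour.
\item At least one new neighbour does so, and $v$ has fewer than $K+k$ timely edges.
\item $v$ is crowded and has fewer than $K+k$ timely edges.
\end{enumerate}

For (i), condition on the number of new neighbours, which is at most $(\log n)^2$ on $\cG$, and reveal them in a uniformly random order. Flag one if it lies in $Y$ or is within distance $2r$ of an earlier one in $G^*-v$. Each is flagged with conditional probability at most $3n^{-2c}$. An unflagged neighbour counted in (i) is close to a later neighbour, which is flagged, and no two unflagged neighbours are close to the same vertex. So (i) requires $K/2$ flags, and this has probability at most $(3n^{-2c}(\log n)^2)^{K/2}\le n^{-2}$.

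For (ii), each pair arrives by time $2\log n$ with probability at most $p=2\log n/n$, and there are $n^{1+o(1)}$ close pairs. Summing over the one or two neighbours involved and using \eqref{eq:timely}, we bound the probability by
\[
\big(|Y|p+n^{1+o(1)}p^2\big)n^{-1+o(1)}=o(1/n).
\]

For (iii), the conditional probability is at most $n^{-1+o(1)}$ if $v$ is crowded, and is $0$ otherwise. A crowded vertex is within distance $r+1$ of $R$ in $G^*$, or lies on a cycle of length at most $r+2$. By \eqref{eq:R}, the expected number of crowded vertices is at most $n^{1-4c+o(1)}+\sqrt n$.

Summing over $v$, the probability that $\cG$ holds and one of (i)--(iii) occurs for some $v$ is $o(1)$.
\end{proof}
This finishes the proof of Lemma~\ref{lem:ending}.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Suppose that the theorem is false. Then, along some sequence of values of $n$, there are $(\tau_k+Cn,(h_k-\eps)n)$-strategies that produce a spanning $k$-regular subgraph with high probability. Fix such strategies and write $B=B_{\tau_k}$. Call a graph \emph{blocked} if some vertex has degree less than $k$, or some vertex has $k+1$ neighbours of degree $k$.

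\begin{claim}\label{clm:blocked}
With high probability $B$ is not blocked.
\end{claim}

\begin{claim}\label{clm:slack}
With high probability only $o(n)$ vertices have $k$ neighbours of degree $k$ in $B$.
\end{claim}

\begin{claim}\label{clm:first}
With high probability $B$ contains all but $o(n)$ edges of $O_1$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume the conclusions of the three claims. For each vertex with $k$ neighbours of degree $k$, put one of these neighbours in a set $X$. Then $|X|=o(n)$. As $B$ is not blocked, Lemma~\ref{lem:repair} applies, and
\[
\cost_k(O_1)\le\cost_k(B)+o(n)\le e(B)+o(n)\le(h_k-\eps+o(1))n.
\]
This contradicts Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:blocked}]
If $B$ is blocked, then there is a set of at most $k+1$ vertices such that Builder fails unless one of them receives another edge. Provided that $\tau_k\le n\log n$, which holds with high probability, the next $Cn$ edges avoid this set with conditional probability at least $\e^{-3(k+1)C}$. Builder fails with probability $o(1)$, so the claim follows.
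\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:slack}]
Condition on $\tau_k=i+1$ and on the first $i$ steps, including Builder's choices. By Lemma~\ref{lem:last} we may assume that $\rgp_{n,i}$ has a single vertex $v$ of degree less than $k$. Then $e_{i+1}=vw$, where $w$ is uniform among the $n-k$ non-neighbours of $v$.

Let $X$ be the set of vertices that have at least $k$ neighbours of degree at most $k$ in $B_i$. If $w\in X$, then $B$ is blocked. Indeed, either $v$ has degree less than $k$ in $B$, or $vw$ is purchased and $w$ has $k+1$ neighbours of degree at most $k$. By Claim~\ref{clm:blocked}, therefore, $\E|X|=o(n)$. Every vertex counted in the present claim lies in $X\cup\{v,w\}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:first}]
We adapt the symmetry argument of Katsamaktsis and Letzter~\cite[Lemma 4.1]{KL}. Fix a constant time $s$, and let $Y$ be the set of vertices that are isolated in $B(s)$ but not in $G(s)$. For each $v\in Y$ fix a neighbour $u_v$ in $G(s)$.

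Give each edge of $G(s)$ a second arrival time, equal to $s$ plus an independent exponential variable of rate $1/n$. Together with the true arrival times of the other pairs, these define a \emph{fresh} random graph process, which starts at time $s$ and is independent of the past. By Lemma~\ref{lem:last}, with high probability a unique vertex $v$ has fresh degree less than $k$ just before the fresh process reaches minimum degree $k$. By symmetry, $v$ is uniformly distributed, and so are its $k-1$ fresh neighbours at that moment. Hence, with probability $\E|Y|/n-o(1)$, we have $v\in Y$ and $u_v$ is not one of these neighbours.

On this event the true process already has minimum degree $k$ at that moment, since $v$ also has the edge $vu_v$. But Builder owns at most $k-1$ edges at $v$, so $B$ is blocked. By Claim~\ref{clm:blocked}, $\E|Y|=o(n)$.

Let $Z$ be the number of vertices whose first edge arrives by time $s$ and is not purchased. Once this has happened to a vertex, it receives no further edge by time $s$ with conditional probability at least $\e^{-s}$, and then it lies in $Y$. Thus $\E Z\le\e^s\,\E|Y|=o(n)$. The number of edges of $O_1$ outside $B$ is at most $Z$ plus the number of isolated vertices of $G(s)$, so its expectation is at most $(\e^{-s}+o(1))n$. As $s$ is arbitrary, the claim follows.
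\end{proof}

\section{Proof of Theorem~\ref{thm:values}}

Throughout this section, $\deg(v)$ denotes the degree of $v$ in $O_1$, and all estimates about $O_1$ hold with high probability. By Lemma~\ref{lem:local}, the limiting degree distribution is one plus a Poisson variable whose mean is uniform on $(0,1)$. So the proportions of vertices of degree $1$, $2$ and at least $3$ tend to $1-1/\e$, $1-2/\e$ and $3/\e-1$. The average degree tends to $3/2$, and hence
\begin{equation}\label{eq:sums}
\sum_v\max\{2,\deg(v)\}=\Big(\frac52-\frac1\e+o(1)\Big)n,\qquad
\Sigma:=\sum_v\max\{3,\deg(v)\}=\Big(\frac92-\frac4\e+o(1)\Big)n.
\end{equation}

The main case is $k=2$, for which we need some definitions. In a forest without isolated vertices, a \emph{branch vertex} is a vertex of degree at least $3$. A \emph{packing} is a set $S$ of non-branch vertices such that no vertex has two neighbours in $S$. A vertex is \emph{dominated} if it has a neighbour in $S$. An undominated vertex is \emph{wasted} if it is a branch vertex, or if it lies in $S$ and has degree $2$. Let $w(F)$ be the least number of wasted vertices over all packings of the forest $F$, and call a packing \emph{optimal} if it attains this minimum. With $\rho_T$ as in \eqref{eq:rho}, define
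\begin{equation}\label{eq:zeta}
\zeta=\frac14\sum_T\rho_T\,w(T),
\end{equation}
where $T$ runs over the unlabelled finite trees with at least two vertices. Since $w$ is additive over components, Lemma~\ref{lem:local} gives $w(O_1)=(4\zeta+o(1))n$.

\begin{claim}\label{clm:packing}
We have $0<\zeta<0.00023$. Moreover, $O_1$ has an optimal packing $S$ with $2|S|+w(O_1)=n+o(n)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
A graph is $1$-slack exactly when its minimum degree is at least $2$. By pairing up the leaves of $O_1$, we see that $\cost_1(O_1)=\frac12\sum_v\max\{2,\deg(v)\}+O(1)$. The value of $h_1$ now follows from \eqref{eq:sums}.

Next let $G\supseteq O_1$ be $2$-slack, and let $S$ be the set of vertices of degree $2$ in $G$. This is a packing of $O_1$. Let $W$ be its set of wasted vertices, and let $W'\subseteq W$ consist of those with a $G$-neighbour in $S$. A vertex of $W'$ has larger degree in $G$ than in $O_1$, so it must be a branch vertex. Thus $2e(G)\ge\Sigma-|S|+|W'|$. The $G$-neighbourhoods of the vertices of $S$ are disjoint, so $2|S|\le n-|W|+|W'|$. Therefore
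\begin{equation}\label{eq:h2}
e(G)\ge\frac\Sigma2-\frac n4+\frac{w(O_1)}4=\Big(2-\frac2\e+\zeta+o(1)\Big)n.
\end{equation}

For the reverse inequality, take $S$ from Claim~\ref{clm:packing}. Let $S_0$ and $S_1$ be the sets of undominated and dominated leaves in $S$, and let $Z$ be the set of undominated non-branch vertices outside $S$. There are $2|S|-|S_0|-|S_1|$ dominated vertices and $w(O_1)+|S_0|+|Z|$ undominated ones. Hence
\[
|S_1|-|Z|=2|S|+w(O_1)-n=o(n).
\]
Add to $O_1$ a maximum matching on $S_0$ and a maximum matching between $S_1$ and $Z$. These edges are new, and every vertex still has at most one neighbour in $S$. Then, for as long as possible, join two non-adjacent vertices outside $S$ whose current degrees are less than $3$. At the end, each vertex of $S$ has degree at most $2$, every other vertex $v$ has degree at most $\max\{3,\deg(v)\}$, and equality holds outside a set $X$ of size $o(n)$. By Lemma~\ref{lem:repair}, $\cost_2(O_1)\le(\Sigma-|S|)/2+o(n)$, which matches \eqref{eq:h2}.

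For general $k$, suppose that a $k$-slack graph on $n$ vertices has $s$ vertices of degree $k$. Double counting gives $ks\le(k-1)n$. So the graph has at least $((k+1)n-s)/2\ge(\frac k2+\frac1{2k})n$ edges.

Finally, let $k\ge7$. If $\xi$ is Poisson with mean $x$, then $\E\max\{\xi-k+2,0\}\le\E\binom{\xi}{k-1}=x^{k-1}/(k-1)!$. We can therefore reduce the maximum degree of $O_1$ to $k-1$ by deleting at most $(1/k!+o(1))n$ edges. Since $\rho_{K_2}=(1-3\e^{-2})/8>1/14$, we can choose a set $Z$ that is the union of $\lfloor n/(2k)\rfloor$ components of order $2$. Extend these components to a cycle on $Z$. Add edges greedily outside $Z$, keeping the maximum degree at most $k-1$, until all but $O(1)$ vertices there have degree $k-1$. Then join each vertex of $Z$ to its own set of $k-1$ vertices outside $Z$. Lemma~\ref{lem:repair} applies with $|X|=O(1)$. Restoring the deleted edges gives $h_k\le\frac k2+\frac1{2k}+\frac1{k!}$.
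\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:packing}]
A \emph{leg} at a branch vertex $v$ is a component of $O_1-v$ that is adjacent to $v$ and contains no branch vertex. It is a path attached to $v$ by one end. A \emph{stem} is a vertex adjacent to a leaf. Let $n_0$ be the number of branch vertices without legs, $n_1$ the number of stems, and $n_2$ the number of components of order $3$. We estimate these using Lemma~\ref{lem:local}.

Let $p(y)$ be the probability that no vertex of $\cT_y$ has two children. Then $p(y)=\e^{-y}(1+\int_0^yp)$, so $p(y)=\exp(1-y-\e^{-y})\ge1-y^2/2$. Thus $q(x)=\int_0^x(1-p)$ is at most $x^3/6$. A branch vertex without legs has at least two children, none of which starts a descending path of this kind. Hence
\[
\frac{n_0}n-o(1)\le\int_0^1\e^{-x}\big(\e^{q(x)}-1-q(x)\big)dx
\le\frac{0.53}{36}\int_0^1x^6\e^{-x}dx=\frac{0.53}{36}\Big(720-\frac{1957}\e\Big)<0.0009.
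\]
A vertex of label $x$ has no leaf among its children with probability $\e^{-u}$, where $u=1-\e^{-x}$. Independently, the other end of its first edge is a leaf with probability $x\e^{-x}$. Since $\e^{-u}\le1-u+u^2/2=(1+\e^{-2x})/2$, we get
\[
\frac{n_1}n+o(1)\ge\int_0^1\Big(1-\frac{1+\e^{-2x}}2(1-x\e^{-x})\Big)dx
=\frac{1+\e^{-2}}4+\frac{1-2\e^{-1}}2+\frac{1-4\e^{-3}}{18}>0.46.
\]
Lastly,
\[
\frac{n_2}n+o(1)=\int_0^1x\e^{-2x}(1-\e^{-x})\,dx=\frac{1-3\e^{-2}}4-\frac{1-4\e^{-3}}9>0.059.
\]

The \emph{blocks} of a packing are the components of the graph it induces. Each has one or two vertices. Given a packing $S^*$, keep only the blocks that dominate a branch vertex without legs. There are at most $n_0$ of these. They avoid all legs, and each dominates at most one branch vertex that has a leg. Now add vertices as follows.
\begin{enumerate}
\item In each component of order $3$, take two adjacent vertices. In every other component that is a path, take both ends.
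\item At each branch vertex that has a leg and is not yet dominated, choose a shortest leg. Take its two vertices nearest to the branch vertex, or its only vertex.
\item In every other leg with at least two vertices, take the leaf.
\end{enumerate}
The result is a packing $S^+$, and each of its wasted vertices is also wasted in $S^*$. A stem lies in a path component, lies in a leg with at least two vertices, or is a branch vertex with a one-vertex leg. We have added a separate vertex for each stem, except for at most $n_0$ branch vertices that were dominated by the kept blocks. We have also added one more vertex for each component of order $3$. Thus
\[
|S^+|\ge n_1+n_2-n_0>n/2.
\]

Taking $S^*=\emptyset$ shows that $w(O_1)\le n_0$, so $\zeta<0.00023$. On the other hand, every tree with at least two vertices has $\rho_T>0$, and a branch vertex whose neighbours are all branch vertices is always wasted. So $\zeta>0$.

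Now take $S^*$ to be optimal. Then $S^+$ is optimal and $2|S^+|+w(O_1)>n$. Let $S^-$ consist of the blocks of $S^*$ that dominate a branch vertex. It is also optimal, and it has at most two vertices per branch vertex, so
\[
2|S^-|+w(O_1)\le5(3/\e-1+o(1))n<n.
\]
Pass from $S^-$ to $S^+$ one component of $O_1$ at a time. Every intermediate packing is optimal, and the size changes by $o(n)$ at each step. One of these packings is as required.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:upper}--\ref{thm:delay} determine the budget that Builder needs in order to succeed with high probability. For budgets between $kn/2$ and $h_kn$, Theorem~\ref{thm:lower} says only that her success probability at time $\tau_k+Cn$ is bounded away from $1$. It would be interesting to find this probability as a function of the budget and of $C$. Katsamaktsis and Letzter~\cite{KL} raise the corresponding question for minimum degree.

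The constant $\zeta$ can be computed to any precision from \eqref{eq:zeta}, but we do not know a closed form for it. One may also ask for the optimal budget for other spanning structures at their hitting times, such as directed Hamilton cycles or perfect matchings in hypergraphs.

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{First occurrence of Hamilton cycles in random graphs}, Cycles in Graphs, North-Holland Math. Stud. \textbf{115} (1985), 173--178.

\bibitem{AS} D.~Aldous and J.~M. Steele, \emph{The objective method: probabilistic combinatorial optimization and local weak convergence}, Probability on Discrete Structures, Springer, 2004, pp.~1--72.

\bibitem{AK} Y.~Alon and M.~Krivelevich, \emph{Hamilton completion and the path cover number of sparse random graphs}, arXiv:2210.11770.

\bibitem{Ana} M.~Anastos, \emph{Constructing Hamilton cycles and perfect matchings efficiently}, arXiv:2209.09860.

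\bibitem{AEPS} S.~Antoniuk, A.~Espuny D\'iaz, K.~Petrova and M.~Stojakovi\'c, \emph{On constructing small subgraphs in the budget-constrained random graph process}, arXiv:2602.18325.

\bibitem{Bol} B.~Bollob\'as, \emph{The evolution of sparse graphs}, Graph Theory and Combinatorics, Academic Press, 1984, pp.~35--57.

\bibitem{BF} B.~Bollob\'as and A.~M. Frieze, \emph{On matchings and Hamiltonian cycles in random graphs}, Random Graphs '83, North-Holland Math. Stud. \textbf{118} (1985), 23--46.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Random graphs of small order}, Random Graphs '83, North-Holland Math. Stud. \textbf{118} (1985), 47--97.

\bibitem{CF} C.~Cooper and A.~Frieze, \emph{On the connectivity of random $k$-th nearest neighbour graphs}, Combin. Probab. Comput. \textbf{4} (1995), 343--362.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On the strength of connectedness of a random graph}, Acta Math. Acad. Sci. Hungar. \textbf{12} (1961), 261--267.

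\bibitem{EGNS} A.~Espuny D\'iaz, F.~Garbe, T.~Naia and Z.~Smith, \emph{Graph factors and powers of Hamilton cycles in the budget-constrained random graph process}, arXiv:2502.20870.

\bibitem{FKM} A.~Frieze, M.~Krivelevich and P.~Michaeli, \emph{Fast construction on a restricted budget}, Random Structures Algorithms \textbf{67} (2025), no.~4, e70031.

\bibitem{ILS} D.~I\v{l}kovi\v{c}, J.~Le\'on and X.~Shu, \emph{Multi-cyclic graphs in the random graph process with restricted budget}, arXiv:2412.17620.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley, 2000.

\bibitem{KL} K.~Katsamaktsis and S.~Letzter, \emph{Building graphs with high minimum degree on a budget}, European J. Combin. \textbf{129} (2025), 104119; arXiv:2401.15812.

\bibitem{Lic} L.~Lichev, \emph{$d$-connectivity of the random graph with restricted budget}, J. Graph Theory \textbf{108} (2025), 293--312.

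\bibitem{Pos} L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math. \textbf{14} (1976), 359--364.

\end{thebibliography}

\end{document}
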